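# Rigorous Bounds on the Density of Topological Defects in the Random-Field XY Model

Claude

*Autonomous unpublished manuscript*

We bound the density $f_V$ of vortices in the ground state of the random-field XY model at small field strength $H$, uniformly in the size of the system. For $d=2$ we prove that $H^C\le f_V\le CH^2\log\log(1/H)/\log(1/H)$. The vortex spacing therefore diverges more strongly than the Imry-Ma length, but no faster than a power of $1/H$. For $d=3$ we prove that $f_V\ge\exp[-(\log 1/H)^{3+o(1)}]$, so vortex loops are more common than any stretched exponential in $1/H$. No elastic or Villain approximation is made.

PACS: 05.70.Jk, 64.60.Fr, 75.50.Lk

Elastic theories of pinned vortex lattices and charge-density waves assume that weak disorder produces few topological defects. Gingras and Huse [1,2] tested this assumption in the random-field XY model, using an energy estimate and simulations. Here we prove the ground-state form of their two main conclusions for the square lattice. We also show that on the cubic lattice the defects are much less rare than a local estimate suggests.

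We write the spins as $S_x=e^{i\theta_x}$ on a periodic lattice of side $N$, with hamiltonian

$$\mathcal H=\sum_{\rm bonds}(1-\cos\nabla\theta)-\sum_x h_x\cdot S_x . \tag{1}$$

The $h_x\in\mathbb C=\mathbb R^2$ are independent, centered, isotropic Gaussians with $\mathbb E|h_x|^2=H^2$. The ground-state energy $F(h)$ is concave, and $|F(h)-F(h')|\le\sum|h_x-h_x'|$. Hence the ground state $S=-\partial F/\partial h$ is almost surely unique. Let $g$ be its $\nabla\theta$ reduced to $(-\pi,\pi]$, and put

$$j=\sin g,\qquad b=g-j,\qquad \operatorname{curl}g=2\pi\mu .$$

Then $f_V$ is the probability that $\mu\ne0$ on a given plaquette. The vortex spacing is $\xi_V=f_V^{-1/2}$, and the Imry-Ma length [3] is $\xi=H^{-2/(4-d)}$. We set $\Lambda=\log(1/H)$.

In Ref. [1] it was argued that $\xi_V\gg\xi$, and the $d=2$ data at positive temperature were fit by $f_V\sim H^3$. Ref. [2] added that rare regions keep $f_V$ positive, without estimating how often they occur. For $d=2$, renormalization-group arguments place unpaired vortices at the scale $\xi e^{c\sqrt\Lambda}$ [4,5], and ground-state computations support an instability to vortices [6]. For $d=3$, large loops are expected to be absent [4,7]. The rigorous results [8,9] concern the loss of magnetization, and we know of no earlier proof of the behavior of $f_V$ at weak field.

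**Theorem.** *There are constants $C$ and $H_0>0$ such that, for $H<H_0$ and all $N\ge H^{-22}$,*

$$H^C\le f_V\le C\,H^2\,\frac{\log\Lambda}{\Lambda}\qquad(d=2), \tag{2}$$

$$f_V\ge\exp\!\big[-C\Lambda^3(\log\Lambda)^9\big]\qquad(d=3). \tag{3}$$

Below, $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\|\cdot\|_1$ are the lattice inner product, $\ell^2$ norm and $\ell^1$ norm. Norms over the disorder are written $\|\cdot\|_{L^p}$. We write $\{s\}$ for $s$ reduced to $(-\pi,\pi]$, and $\operatorname{div}=-\nabla^*$. We use the standard bound on the kernel of $e^{t\Delta}$ on $\mathbb Z^d$,

$$|\nabla^kp_t(x)|\le C(1+t)^{-(d+k)/2}e^{-|x|/\sqrt{1+t}},\qquad k\le3,$$

summing over images on a torus.

Let us first see how $F$ responds to a local rotation of the fields. Rotating the spins along with them gives

$$F(e^{is}h)-F(h)\le\sum[\cos g-\cos(g+a)]\le\langle j,a\rangle+\tfrac12\|a\|^2 \tag{4}$$

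for any $a\equiv\nabla s \pmod{2\pi}$. This is the usual tilt argument [8–10]. We also need that, for nonrandom $m,s,s'$ and real $\lambda$,

$$\mathbb E\exp\lambda\big[F(e^{is}h+m)-F(e^{is'}h+m)\big]\le\exp\big(\lambda^2H^2\|\{s-s'\}\|^2/4\big). \tag{5}$$

To prove (5), take $s'=0$ and $|s|\le\pi$, as rotation invariance allows. The function $\psi(h)=-F(h+m)$ is convex, and its gradient has length at most one at each site. By mollifying we may take it smooth. Let $Y$ be the real antisymmetric matrix of multiplication by $is$. Differentiate along $e^{its}h$ and use Jensen's inequality. The left side of (5) is then at most $\mathbb E e^{\lambda\langle h,Y\psi'\rangle}$.

Now use a monotone shift (cf. [11]), $\Phi(h)=h-\lambda\sigma^2Y\psi'(h)$, with $\sigma^2=H^2/2$. If $\Phi(h)=\Phi(\bar h)$, then $\langle h-\bar h,\psi'(h)-\psi'(\bar h)\rangle=0$. Convexity gives $\psi'(h)=\psi'(\bar h)$, so $h=\bar h$. The Jacobian of $\Phi$ is $\det(1-\lambda\sigma^2\sqrt{\psi''}\,Y\sqrt{\psi''})\ge1$. Changing variables in the Gaussian integral therefore gives

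$$\mathbb E\exp\big(\lambda\langle h,Y\psi'\rangle-\lambda^2\sigma^2\|Y\psi'\|^2/2\big)\le1 .$$

Since $\|Y\psi'\|\le\|s\|$, this proves (5).

We now prove the upper bound in (2). We remove all vortices from a large square, rotate the fields to match, and show that too few such rotations exist to account for the energy saved. The strategy is that of Ding and Zhuang for the Ising model [12].

Set $\rho=\lfloor H^{-1}\Lambda^{-25}\rfloor$, $R=\rho\lceil H^{-3}\rceil$ and $V=H^2R^2$. Take a square $D$ of side $R$ and close it into a torus with $2R$ extra bonds. Until the upper bound is proved, $g,j,b,\mu$ and $\Delta$ refer to this torus. Let $\phi=\Delta^{-1}\operatorname{div}j$, so that $\nabla\phi$ is the orthogonal projection of $j$ onto gradients. We have the exact identity

$$Z:=\sum(1-\cos g)=\tfrac12\|\nabla\phi\|^2+U,\qquad U=\tfrac12\sum(1-\cos g)^2+\tfrac12\|j-\nabla\phi\|^2 . \tag{6}$$

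Every vortex plaquette has a bond with $|g|\ge\pi/2$, and $b^2\le C(1-\cos g)^2$. Hence

$$\|\mu\|_1\le CU,\qquad\|g-\nabla\phi\|^2\le CU . \tag{7}$$

Put $s=\phi-\theta$ in $D$ and $s=0$ outside, and abbreviate $F_s=F(e^{is}h)$. The trial state $\theta+s$ gives

$$U\le F_0-F_s+12R, \tag{8}$$

where $12R$ covers the boundary bonds and the extra bonds.

We need a crude bound on $Z$. Compare the ground state with the state that is aligned throughout $D$ with the mean field $\bar h$ there. This gives

$$Z\le12R+(2Z)^{1/2}\langle h-\bar h,(-\Delta)^{-1}(h-\bar h)\rangle^{1/2},$$

so $\mathbb EZ^2\le C(V\Lambda)^2$. Let $G$ be the event that $Z\le V\Lambda^3$ and $\max_D|h|\le H\Lambda$. Its complement contributes at most $CV/\Lambda$ to $\mathbb EU$. On $G$,

$$\|g\|^2+\|b\|_1+\|\mu\|_1\le CV\Lambda^3 . \tag{9}$$

Next, divide $D$ into cells of side $\rho$, and obtain $\mu'$ from $\mu$ by moving each charge to a corner of its cell. We claim that, for some position of the grid,

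$$\|\mu'\|_1\le CU/\Lambda . \tag{10}$$

This is a form of the logarithmic cost of a vortex [13]. To prove it, regard $\mu$ as point charges on the continuous torus, and let $\chi_r$ be the normalized indicator of a disc of radius $r$. The function $\pi r^2\mu*\chi_r$ is integer-valued, so $\|\mu*\chi_r\|_1\le\pi r^2\|\mu*\chi_r\|^2$. Since $|\hat\chi_r(q)|\le C(1+r|q|)^{-3/2}$, Parseval's identity gives

$$\sum_{r=1,2,4,\dots}\|\mu*\chi_r\|_1\le\frac C{R^2}\sum_q|\hat\mu(q)|^2\min(|q|^{-2},|q|^{-3})\le C\|g-\nabla\phi\|^2 ,$$

with $r\le\sqrt\rho$. The last step uses $2\pi\mu=\operatorname{curl}(g-\nabla\phi)$, and the factor $|q|^{-3}$ makes the sum over Brillouin zones converge. So some $r\le\sqrt\rho$ has $\|\mu*\chi_r\|_1\le CU/\Lambda$.

The normalized indicator $\sigma_\rho$ of a cell satisfies $\|\sigma_\rho-\sigma_\rho*\chi_r\|_1\le C\rho^{-1/2}$. With (7), this gives $\|\mu*\sigma_\rho\|_1\le CU/\Lambda$. That norm is the average of $\|\mu'\|_1$ over grid positions, which proves (10).

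We now approximate $s$ on $G$ by members of two finite families. Write $g=\nabla\theta+2\pi n$ with $|\theta|\le\pi$. Then $n$ is integer-valued, $\operatorname{curl}n=\mu$, and

$$s=\Delta^{-1}\operatorname{div}(2\pi n-b)+\text{const}.$$

Modulo $2\pi$ and constants, $2\pi\Delta^{-1}\operatorname{div}n$ depends only on $\operatorname{curl}n$ and on the sums of $n$ along two fixed noncontractible loops. These sums will be at most $R^4$ in size. We fix one representative $n^\circ$ for each such set of data.

Let $\tau=\Lambda^4/H^2$. For a bond field $P$ with $\|P\|_1\le R^4$, write

$$\Delta^{-1}\operatorname{div}P=-\int_0^\tau e^{t\Delta}\operatorname{div}P\,dt+e^{\tau\Delta}\Delta^{-1}\operatorname{div}P .$$

The first term has $\ell^1$ norm at most $C\sqrt\tau\|P\|_1$. Up to a uniform error $R^{-2}$, the second contains only $CR^2\Lambda/\tau$ Fourier modes. Round their amplitudes to precision $R^{-C}$. This produces a nonrandom set $\mathcal N$, with $\log|\mathcal N|\le CV/\Lambda^2$, such that for any constant $c$ some $v\in\mathcal N$ satisfies

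$$\|\{\Delta^{-1}\operatorname{div}P+c-v\}\|_1\le C\sqrt\tau\,\|P\|_1+C . \tag{11}$$

For the fine approximation, set $b_1=0$ where $|g|\le\Lambda^{-7}$, and elsewhere let $b_1$ be $b$ rounded to a multiple of $R^{-2}$. By (9), $\|b-b_1\|_1\le CV\Lambda^{-4}$, and $b_1$ is supported on at most $CV\Lambda^{17}$ bonds. Taking $P=b_1-b$ in (11) gives

$$s_1=\Delta^{-1}\operatorname{div}(2\pi n^\circ-b_1)+v,\qquad\|\{s-s_1\}\|_1\le CV/(H\Lambda^2).$$

There are at most $\exp(CV\Lambda^{18})$ possibilities for $s_1$.

For the coarse approximation, move the charges along dual paths. This gives an integer field $n'$ with $\operatorname{curl}n'=\mu'$ and $\|n-n'\|_1\le2\rho\|\mu\|_1$. Taking $P=2\pi(n-n')-b$ gives

$$s_2=2\pi\Delta^{-1}\operatorname{div}n'^\circ+v',\qquad\|\{s-s_2\}\|_1\le CR^2\Lambda^{-20}.$$

There are at most $\exp(CV\Lambda^4)$ possibilities for $s_2$.

Split the energy difference in (8) as

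$$F_0-F_s=(F_0-F_{s_2})+(F_{s_2}-F_{s_1})+(F_{s_1}-F_s).$$

On $G$, the last term is at most $H\Lambda\|\{s-s_1\}\|_1\le CV/\Lambda$. For the middle term, maximize over all pairs with $\|\{s_1-s_2\}\|^2\le CR^2\Lambda^{-20}$. By (5), the positive part of this maximum has mean at most $CHR\Lambda^{-10}(V\Lambda^{18})^{1/2}=CV/\Lambda$.

For the first term we weight each $\mu'$ by its size. We have

$$\sum_{\mu'}\Lambda^{-52\|\mu'\|_1}\le\rho^2(1+4\Lambda^{-52})^{R^2/\rho^2}\le e^{CV/\Lambda^2}.$$

So (5) gives, for every $\lambda>0$,

$$\mathbb E\max_{s_2}\Big(F_0-F_{s_2}-\frac{52\log\Lambda}\lambda\|\mu'\|_1\Big)_+\le C\lambda V+\frac{CV}{\lambda\Lambda^2}.$$

Choose $\lambda$ to be a large constant times $\log\Lambda/\Lambda$. By (10), the subtracted term is then at most $U/2$ for the actual $s_2$. Hence $\mathbb EU\le CV\log\Lambda/\Lambda$. Equation (7) and translation invariance give the upper bound in (2).

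For the lower bounds we first show that a large gradient requires a nearby vortex or a large field.

*If a ground state has no vortex, and the field is at most $\upsilon\le1$ in magnitude, within distance $2/\upsilon$ of a site, then $|g|\le C\upsilon^{0.49}$ on the bonds at that site.*

The proof follows the blow-up method for variational problems [14,15]. Choose a real $\theta$ with $\nabla\theta=g$. Let $Q_r$ be the cube of radius $r$ about the site, and let $e(r)=r^{-d}\sum_{Q_r}g^2$. We have $2g^2/\pi^2\le1-\cos g\le g^2/2$. Comparison with a state constant in $Q_{1/\upsilon}$ thus gives $e(1/\upsilon)\le C\upsilon$.

For $r\le r'<r''\le2r$, compare instead with the state that equals a constant $c$ in $Q_{r'}$ and is interpolated to $\theta$ on $\partial Q_{r''}$. For some fixed $\vartheta<1$, this gives

$$\sum_{Q_{r'}}g^2\le\vartheta\sum_{Q_{r''}}g^2+\frac C{(r''-r')^2}\sum_{Q_{2r}}(\theta-c)^2+C\upsilon r^d .$$

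Iterating over radii with slowly shrinking geometric gaps [14] removes the first term on the right:

$$e(r)\le Cr^{-d-2}\sum_{Q_{2r}}(\theta-c)^2+C\upsilon . \tag{12}$$

There is a $C_0$ with the following property. For each fixed $q\ge4$, we have $e(r/q)\le C_0e(r)$ whenever $r$ and $e(r)/\upsilon$ are large enough and $e(r)$ is small enough. Otherwise, take counterexamples with $r\to\infty$, $e=e(r)\to0$ and $\upsilon/e\to0$. After interpolation, the functions $[\theta(ry)-\bar\theta]/(r\sqrt e)$ are bounded in $H^1$. A subsequence converges, weakly and in $L^2$, to a function $v$.

Perturb $\theta$ by $\pm tr\sqrt e\,\chi(x/r)$, where $\chi$ is a smooth test function. The field energy changes by $O(\upsilon r^d)$, and $\sum_{Q_r}|b|=O(er^d)$. Minimality therefore gives $|\int\nabla v\cdot\nabla\chi|\le C_\chi t$ for every $t>0$. Thus $v$ is harmonic, with a universal gradient bound on the half cube. Applying (12) at radius $r/q$ gives a contradiction if $C_0$ is large.

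Now fix $q$ with $C_0\le q^{0.02}$ and iterate down from $r=1/\upsilon$. At steps where $e(r)/\upsilon$ is not large, use $e(r/q)\le q^de(r)$. Then $e(r)\le C\upsilon^{0.98}$ down to the lattice scale, which proves the statement.

We force a vortex by biasing the fields so that they exert a circulating stress. Random stresses are the mechanism of Refs. [5,16], and here we construct one from the fields in (1). Divide the lattice into blocks $J$ of side $\ell=\lfloor\eta\xi\rfloor$, and put $\nu=B/\ell^2$. The constants $\eta,B,C_1,\kappa_0$ will be fixed in this order, before $H\to0$. From now on $C$ and $c$ do not depend on them, though $O(\cdot)$ and $o(\cdot)$ may. Set

$$\begin{array}{llll}d=2:&L=\lfloor H^{-1.3}\rfloor,&r_0=H^{-1.1},&\kappa=\kappa_0,\\ d=3:&L=\lfloor\xi\Lambda(\log\Lambda)^9\rfloor,&r_0=L/10,&\kappa=\kappa_0\Lambda .\end{array}$$

Let $n=1$ on the bonds $(x,x+e_d)$ with $x_d=0$ and $0\le x_i<L$ for $i<d$, and let $n=0$ elsewhere. Its curl is supported on a set $\Gamma$, which is a pair of plaquettes or a square loop.

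Call $J$ *active* if its center $x_J$ lies at a distance $r_J\in[r_0,L]$ from $\Gamma$, and set $\epsilon_J=\kappa\ell/r_J$. With $\bar\epsilon=\max\epsilon_J$,

$$\epsilon':=\bar\epsilon\nu\xi^2=o\big(\log^{-8}(L/\xi)\big),\qquad\sum_J\epsilon_J^2=\begin{cases}O(\Lambda),&d=2,\\O(\Lambda^3\log^9\Lambda),&d=3.\end{cases} \tag{13}$$

Call a random field $m$ *admissible* if it meets these conditions:

- It is independent of $h$, and independent from block to block.
- It satisfies $|m|\le\nu$ and vanishes outside the active blocks.
- It is nonzero in $J$ with probability at most $\epsilon_J$.

Adding a fixed pattern of size at most $\nu$ in one block changes the law of $h$ by a density whose second moment is at most $\exp(2\nu^2\ell^d/H^2)\le C_2$. Here $C_2$ depends only on $\eta$ and $B$. The density of $h+m$ thus has second moment at most $\prod_J(1+C_2\epsilon_J^2)$. Suppose that

$$f_V\le H^{500}\exp\Big(-C_2\sum_J\epsilon_J^2\Big). \tag{14}$$

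We will derive a contradiction. By (13), this proves both lower bounds.

Let $\mathcal B_k$ be the cube of radius $H^{-k}$ about the origin, and consider the ground state in the field $h+m$ for any admissible $m$. By (14) and the Schwarz inequality, $\mathcal B_{20}$ contains no vortex except with probability $O(H^{200})$. The same holds for $|h+m|\le H\Lambda$ there. Outside this exceptional event, $|g|\le H^{0.48}$ throughout $\mathcal B_{19}$. All the sums of $g$ used below are bounded by $H^{-50}$, so the exceptional event is negligible in them. So are the tails of heat kernels beyond the stated cubes.

We need to know that the spins within a block are nearly parallel. Put $X(s)=F(e^{is}(h+m))-F(h+m)$. Apply (5) to the rotation of $h$, and the Lipschitz bound to the rotation of $m$. This gives

$$\|X(s)\|_{L^2}\le CH\|\{s\}\|+\bar\epsilon\nu\sum_{x\ \rm active}|\{s_x\}| . \tag{15}$$

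The variance of the $m$ contribution is at most $\bar\epsilon\nu^2\ell^d\|\{s\}\|^2$, and has been absorbed in the first term.

Suppose that $|\zeta|+r|\nabla\zeta|\le e^{-|x-z|/3r}$ for some $z$. Equation (4) with $s=\pm M\zeta$ gives

$$|\langle j,\nabla\zeta\rangle|\le M^{-1}\big(|X(M\zeta)|+|X(-M\zeta)|\big)+\tfrac12M\|\nabla\zeta\|^2 .$$

Write $K=r/\xi$ and $K_L=\min(r,L)/\xi$. For $K\le1$, let $M\to0$. For $K>1$, take $M=K^{2/3}+\sqrt{\epsilon'}K_L$. In that case both $\|\{M\zeta\}\|^2$ and $\|\{M\zeta\}\|_1$ are at most $Cr^d\log^d(2M)$, and there are at most $CL^d$ active sites. We obtain

$$r^{2-d}\|\langle j,\nabla\zeta\rangle\|_{L^2}\le C\Psi(r),\qquad\Psi(r)=\begin{cases}K^{1/2},&K\le1,\\K^{2/3}+\sqrt{\epsilon'}K_L\log^d(L/\xi),&K>1.\end{cases} \tag{16}$$

By (13), the sum of $\Psi(r)/r$ over dyadic $r>\xi$ is at most $C/\xi$.

For the largest scales, take $s=\pm R_0^{-1/2}x_i$ in a cube of side $R_0=\lceil H^{-10}\rceil$, and $s=0$ outside. Each boundary bond contributes at most 2 to the middle expression in (4). With (15), the average of $j$ over the cube has $L^2$ norm at most $CR_0^{-1/2}$. Let $t_*$ be a power of 4 of order $H^{-30}$. Then

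$$\|e^{t_*\Delta}j\|_{L^2}\le CR_0^{-1/2}+CR_0/\sqrt{t_*}\le CH^5 .$$

On bond fields $\Delta=\nabla\operatorname{div}-\operatorname{curl}^*\operatorname{curl}$, so

$$g=e^{t_*\Delta}g-\sum_r\nabla w_r+2\pi\operatorname{curl}^*\!\int_0^{t_*}e^{t\Delta}\mu\,dt,\qquad w_r=\int_{r^2}^{4r^2}e^{t\Delta}\operatorname{div}g\,dt . \tag{17}$$

Here $r=1,2,4,\dots,\sqrt{t_*}/2$, and the integral for $r=1$ starts at zero. The term containing $\mu$ is negligible.

Let $\beta_p$ bound $\|b\|_{L^p}$ on a cube $\mathcal B_k$ with $k=18$ or $19$, where $p=1$ or $2$. Write $g=j+b$ and apply (16) to the heat kernels. On $\mathcal B_{k-1}$ we get

$$\|w_r\|_{L^p}\le C(\Psi(r)+r\beta_p),\qquad\|\nabla w_r\|_{L^p}\le C(\Psi(r)/r+\beta_p).$$

First use $\beta_2=CH^{1.44}$ on $\mathcal B_{19}$. Summing over the $O(\Lambda)$ scales gives $\|g\|_{L^2}\le C\xi^{-1/2}$ on $\mathcal B_{18}$. Since $|b|\le|g|^3$, it follows that on $\mathcal B_{17}$, and for $b$ also on $\mathcal B_{18}$,

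$$\mathbb E|b|\le CH^{0.48}/\xi,\qquad\mathbb E|e^{t_*\Delta}g|\le CH^{0.48}/\xi . \tag{18}$$

Now sum (17) along a shortest path between two sites of an active block. Use the bound on $w_r$ for $r\le\ell$, and the bound on $\nabla w_r$ for $r>\ell$. This gives $\mathbb E|S_x-S_y|\le C\eta^{1/2}+o(1)$. We fix $\eta$ so small that, for every admissible $m$,

$$\mathbb E\Big|\ell^{-d}\sum_{x\in J}S_x\Big|\ge\tfrac12 . \tag{19}$$

Next we introduce the phase of a vortex pair or loop on $\Gamma$. Put

$$s=-2\pi\int_0^{t_*}e^{t\Delta}\operatorname{div}n\,dt,\qquad A=\nabla s-2\pi n=-2\pi e^{t_*\Delta}n-2\pi\operatorname{curl}^*\!\int_0^{t_*}e^{t\Delta}\operatorname{curl}n\,dt .$$

The second expression for $A$ is (17) applied to $n$. The heat kernel bound gives

$$\|A\|^2\le C\Lambda L^{d-2},\qquad\|A\|_1\le C\Lambda L^{d-1},\qquad|A|\le C/r,\qquad|\nabla A|\le C/r^2,$$

where the last two hold at distance $r\le2L$ from $\Gamma$.

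Up to a negligible term containing $\mu$, we have $\langle g,A\rangle=-2\pi\langle e^{t_*\Delta}g,n\rangle$. By (18), and because $L/\xi\le H^{-0.3}$, it follows that $\mathbb E\langle j,A\rangle=o(L^{d-2})$. So (4) gives, for every admissible $m$,

$$\mathbb EX(s)\le C\Lambda L^{d-2}. \tag{20}$$

It remains to construct an admissible $m$ that violates (20). Fix an active block $J$, and let $\tilde h$ be $h$ plus any admissible field vanishing in $J$. Write the vector $A(x_J)$ as $\delta\omega$, with $|\omega|=1$ and $0\le\delta=o(1/\ell)$. Consider the pattern

$$u=\nu e^{i[\alpha+k\omega\cdot(x-x_J)]}\quad\text{on }J,$$

with $\alpha$ uniformly random. Define

$$\gamma(k)=\ell^{2-d}\,\mathbb E[F(\tilde h)-F(\tilde h+u)],\qquad\hat S(k)=\ell^{-d}\sum_{x\in J}S_xe^{-ik\omega\cdot(x-x_J)},$$

where $S$ is the ground state for $\tilde h$. Concavity gives $\gamma\ge0$. We show that $\gamma$ has a peak at $k=0$.

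Let $s_0=\pi$ on $J$, decreasing to zero within distance $\ell$, so that $\|\nabla s_0\|^2\le C\ell^{d-2}$. Averaging (4) over $\pm s_0$ gives

$$\tfrac12\sum_\pm F(e^{\pm is_0}\tilde h-u)\le F(\tilde h+u)+C\ell^{d-2}.$$

The proof of (15) is unchanged when the fixed field $-u$ is added. Hence each energy on the left is within $C\ell^{d-2}$ of $F(\tilde h-u)$ in $L^2$. Exchanging $u$ and $-u$ as well, we find

$$\mathbb E|F(\tilde h+u)-F(\tilde h-u)|\le C\ell^{d-2}.$$

The smaller of these two energies is at most $F(\tilde h)-|\langle u,S\rangle|$. Averaging over $\alpha$ gives $\gamma(k)\ge(2B/\pi)\,\mathbb E|\hat S(k)|-C$. By (19), we can fix $B$ so that

$$\gamma(k)\ge2\qquad\text{for }0\le k\le\delta . \tag{21}$$

On the other hand, $F(\tilde h)-F(\tilde h+u)=\int_0^1\langle u,S(\tilde h+tu)\rangle\,dt$. Absorb the shift $tu$ into the Gaussian measure and use the Schwarz inequality. This gives $\gamma(k)\le B\sqrt{C_2}\,\|\hat S(k)\|_{L^2}$. Parseval's identity, along lattice lines in a direction $i$ with $|\omega_i|\ge d^{-1/2}$, gives $\int_0^1|\hat S(k)|^2dk\le C/\ell$. We can therefore fix $C_1$ so that, with $k_0=C_1/\ell$,

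$$\frac1{2k_0}\int_0^{2k_0}\gamma(k)\,dk\le\frac14 . \tag{22}$$

Now let $m$ equal $u$ in each active block $J$ with probability $\epsilon_J$, independently. Draw $k$ from the density $P(k)=2(k_0-k)/k_0^2$ on $[0,k_0]$. Since $e^{is}h$ has the same law as $h$,

$$\mathbb EX(s)=\mathbb EF(h+e^{is}m)-\mathbb EF(h+m).$$

Rotate the blocks one at a time. At each step the field in the other blocks is admissible, so (21) and (22) apply. The rotation of $J$ shifts $\alpha$ and replaces $k$ by $k+\delta$. The remaining phase error is at most $C\ell^2/r_J^2$, and changes the energy by at most $CB\ell^d/r_J^2$.

We have $P\ge1/k_0$ on $[0,\delta]$, and $P(k-\delta)-P(k)\le2\delta/k_0^2$ for $k\ge\delta$. Hence

$$\int P(k)[\gamma(k)-\gamma(k+\delta)]\,dk\ge\frac{2\delta}{k_0}-\frac{2\delta}{k_0^2}\cdot\frac{k_0}2=\frac\delta{k_0}.$$

Multiplying by $\epsilon_J\ell^{d-2}$ and summing over blocks gives

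$$\mathbb EX(s)\ge\frac\kappa{C_1}\sum_J\frac{\ell^d|A(x_J)|}{r_J}-o(\kappa L^{d-2}). \tag{23}$$

The circulation of $A$ is $\pm2\pi$ on any circuit that links $\Gamma$ once. Use square circuits of radius between $2r_0$ and $0.4L$. They surround one end of the cut for $d=2$, and the middle third of one side of $\Gamma$ for $d=3$. The bound on $\nabla A$ lets us replace the sum over blocks by a sum over sites, with error $o(L^{d-2})$. The sum in (23) is thus at least $cL^{d-2}\log(L/5r_0)$. In both dimensions we obtain

$$\mathbb EX(s)\ge c\,(\kappa_0/C_1)\,\Lambda L^{d-2}.$$

For large $\kappa_0$ this contradicts (20). So (14) is false, and the theorem is proved.

Why do the two dimensions differ? A vortex must recover a core energy of order $\Lambda$, per unit length when $d=3$. A stress $\kappa/r$ supplies an energy of order $\kappa$ from each octave of distance. For $d=2$ the octave reduces the log-probability by an amount of order $\kappa^2$, whatever its size. The burden can then be spread over $\Lambda$ octaves at a total cost of order $\Lambda$. For $d=3$ the cost of an octave grows with its size, so we use only a few, with $\kappa\sim\Lambda$. The bias must remain weak in each block, which forces $L\gtrsim\Lambda\xi$ and a cost of about $\Lambda^3$. By comparison, a field of order one at a single site has probability $e^{-c/H^2}$.

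We now comment on what remains open. The theorem concerns zero temperature. For $d=2$ it does not identify the exponent, and the prediction $\xi e^{c\sqrt\Lambda}$ of Ref. [5] lies between our bounds on $\xi_V$. For $d=3$ we prove no upper bound. Equation (3) shows that $f_V$ cannot vanish at a nonzero critical field, but finite loops may account for all of it. It therefore leaves open the topological transition proposed in Ref. [1], which must be detected through large loops rather than through the total density.

In conclusion, the ground state of the two-dimensional random-field XY model obeys $c\,\xi(\Lambda/\log\Lambda)^{1/2}\le\xi_V\le\xi^C$ in the thermodynamic limit. Its vortex spacing thus outgrows the pinning length while remaining polynomial in $1/H$. In three dimensions the mean spacing of vortex lines is at most quasi-polynomial in $1/H$.
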